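\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\newcommand{\h}{{\mathscr H}}
\newcommand{\bS}{{\boldsymbol S}}
\newcommand{\df}{\stackrel{\mathrm{def}}{=}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Pf}{\noindent{\bf Proof. }}
\newcommand{\bl}{\blacksquare}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Multiple operator integrals without interpolation]{Multiple operator integrals and Haagerup tensor products: the sharp estimates without interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the Aleksandrov--Peller theorem on Schatten--von Neumann properties of multiple operator integrals whose integrands lie in the Haagerup tensor product of $L^\infty$ spaces. The estimate is deduced from Bessel's inequality and inequalities for numerical sequences. Its sharpness follows from one example that serves all orders and all exponents.
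\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction}

Operator integrals entered perturbation theory with the work of Daletskii and Krein \cite{DK}, and the theory of double operator integrals was built by Birman and Solomyak, beginning with \cite{BS}. Peller \cite{Pe1} defined integrals of higher order for integrands in the integral projective tensor product of $L^\infty$ spaces. Juschenko, Todorov and Turowska \cite{JTT} extended the definition to the Haagerup tensor product.

Schatten--von Neumann estimates for this wider class were obtained for triple integrals by Aleksandrov, Nazarov and Peller \cite{ANP}, who needed them to study functions of noncommuting operators. Aleksandrov and Peller \cite{AP1} then proved the definitive estimate for integrals of any order and showed that it is sharp. The recent papers \cite{AP2} and \cite{Pe2} still rely on \cite{AP1} for these estimates, and we know of no other proof in the full range of exponents.

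In \cite{AP1} the integral is factored into a product of operator matrices. The two outer factors are estimated in $\bS_2$ and in the operator norm, the other exponents are reached by interpolation between Schatten--von Neumann classes, and the results are combined by H\"older's inequality for operators. Sharpness is established by six separate computations, according to the order of the integral and the position of the exponents relative to $2$.

The present note simplifies both halves. In \S\,\ref{est} we bound the singular values of the integral directly, so that neither interpolation nor H\"older's inequality for operators is needed. In \S\,\ref{conv} we write down one integrand that settles all cases of the converse at once. The estimates for Haagerup-like tensor products follow in \S\,\ref{like}.

The estimates themselves are those of \cite{AP1}. So are the factorization behind \eqref{form} and the ingredients of the example, namely coordinate projections, the bilateral shift and rank one operators. The doubly substochastic matrix in Lemma \ref{lem} is a classical device that goes back to Schur \cite{Sc}; see \cite{An} for its use with positive maps on matrices. Testing a Cauchy--Schwarz inequality on Schmidt vectors is also a known idea; see, for instance, Szarek \cite{Sz}.

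\section{\bf Multiple operator integrals}
\label{prel}

Throughout, $\h$ is a separable infinite-dimensional Hilbert space. We write $\bS_p$ for the Schatten--von Neumann classes (see \cite{GK}), with the convention that $\bS_\infty$ consists of all bounded operators.

Let $m\ge3$ and let $E_1,\dots,E_m$ be spectral measures on $\h$. A function $\Psi$ lies in the {\it Haagerup tensor product} $L^\infty(E_1)\otimes_{\rm h}\cdots\otimes_{\rm h}L^\infty(E_m)$ if it can be written as a matrix product
\begin{equation}
\label{rep}
\Psi(x_1,\dots,x_m)=\alpha(x_1)\beta_2(x_2)\cdots\beta_{m-1}(x_{m-1})\gamma(x_m).
\end{equation}
Here the row $\alpha=\{\alpha_j\}_{j\ge0}$ and the column $\gamma=\{\gamma_j\}_{j\ge0}$ are essentially bounded measurable functions with values in $\ell^2$, and the matrices $\beta_i=\{\beta^{(i)}_{jk}\}_{j,k\ge0}$ have measurable entries and essentially bounded operator norm on $\ell^2$. The norm $\|\Psi\|_{\rm h}$ is the infimum, over all representations \eqref{rep}, of the product of the $L^\infty$ norms of the $m$ factors. Put
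$$
A_j\df\int\alpha_j\,dE_1,\qquad B^{(i)}_{jk}\df\int\beta^{(i)}_{jk}\,dE_i,\qquad
\Gamma_j\df\int\gamma_j\,dE_m.
$$
For bounded operators $T_1,\dots,T_{m-1}$, the {\it multiple operator integral} is
\begin{align}
W&=\int\cdots\int\Psi\,dE_1T_1\,dE_2T_2\cdots T_{m-1}\,dE_m\nonumber\\
&\df\sum_{j_1,\dots,j_{m-1}\ge0}A_{j_1}T_1B^{(2)}_{j_1j_2}T_2\cdots
B^{(m-1)}_{j_{m-2}j_{m-1}}T_{m-1}\Gamma_{j_{m-1}},\label{moi}
\end{align}
the sum being the weak limit of the rectangular partial sums.

Let us see why this limit exists. After rescaling, all factors in \eqref{rep} have norm at most $1$. Then
\begin{equation}
\label{sums}
\sum_jA_j^*A_j=\sum_jA_jA_j^*=\int\sum_j|\alpha_j|^2\,dE_1\le I,
\end{equation}
and the same holds for the $\Gamma_j$. Each matrix $B_i\df\{B^{(i)}_{jk}\}$ is a contraction on $\ell^2(\h)$, because its finite square corners are the images of those of $\beta_i$ under $*$-homomorphisms. Put $\mathcal T_i\df\diag(T_i,T_i,\dots)$ and $M\df B_2\mathcal T_2B_3\cdots\mathcal T_{m-2}B_{m-1}$, so that $M=B_2$ when $m=3$. Then
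\begin{equation}
\label{form}
(Wu,v)=\Big(M\{T_{m-1}\Gamma_ju\}_{j\ge0},\,\{T_1^*A_j^*v\}_{j\ge0}\Big)_{\ell^2(\h)},
\qquad u,v\in\h.
\end{equation}
Indeed, the partial sums of \eqref{moi} arise by inserting coordinate projections of $\ell^2(\h)$ between the factors on the right, and these projections tend strongly to $I$.

It is known that $W$ does not depend on the representation \eqref{rep}; here is a quick check. If $T_i=(\cdot,g_i)h_i$ for all $i$, dominated convergence shows that $(Wu,v)$ is the integral of $\Psi$ against the product of the measures $(E_i(\cdot)h_i,g_{i-1})$, $1\le i\le m$, where $g_0=v$ and $h_m=u$. By linearity, this settles operators $T_i$ of finite rank. In general, replace $T_i$ by $\Pi_nT_i\Pi_n$, where the $\Pi_n$ are finite rank projections increasing to $I$, and pass to the limit in \eqref{form}.

\section{\bf The Schatten--von Neumann estimate}
\label{est}

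For $m=3$ and $1/p+1/q\le1/2$ the following result was proved in \cite{ANP} by bilinear interpolation. The general statement is Theorem 3.1 of \cite{AP1}.

\begin{thm}
\label{main}
Let $m\ge3$, $p,q\in[2,\infty]$ and $1/r=1/p+1/q$. Suppose that $\Psi\in L^\infty(E_1)\otimes_{\rm h}\cdots\otimes_{\rm h}L^\infty(E_m)$, $T_1\in\bS_p$, $T_{m-1}\in\bS_q$, and that $T_2,\dots,T_{m-2}$ are bounded. Then the integral \eqref{moi} belongs to $\bS_r$ and
$$
\|W\|_{\bS_r}\le\|\Psi\|_{\rm h}\,\|T_1\|_{\bS_p}\|T_2\|\cdots\|T_{m-2}\|\,\|T_{m-1}\|_{\bS_q}.
$$
\end{thm}

\Pf By homogeneity, it suffices to show that $\|W\|_{\bS_r}\le1$ when the factors in \eqref{rep} and the operators $T_i$ all have norm at most $1$ in their respective spaces. In that case $\|M\|\le1$, and \eqref{form} gives
\begin{equation}
\label{cs}
|(Wu,v)|\le\Big(\sum_j\|T_1^*A_j^*v\|^2\Big)^{1/2}\Big(\sum_j\|T_{m-1}\Gamma_ju\|^2\Big)^{1/2}.
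\end{equation}
Together with \eqref{sums}, this proves the theorem for $r=\infty$. For $r<\infty$ we use the next lemma, whose proof is given below.

\begin{lem}
\label{lem}
Let $T\in\bS_p$, $2\le p\le\infty$, and let the operators $C_j$ satisfy $\sum_jC_j^*C_j\le I$ and $\sum_jC_jC_j^*\le I$. For any orthonormal system $\{u_n\}$, the numbers $a_n\df\big(\sum_j\|TC_ju_n\|^2\big)^{1/2}$ satisfy $\|\{a_n\}\|_{\ell^p}\le\|T\|_{\bS_p}$.
\end{lem}

Put $u=u_n$ and $v=v_n$ in \eqref{cs}, where $\{u_n\}$ and $\{v_n\}$ are orthonormal systems. By the lemma and \eqref{sums}, the two factors on the right form sequences in the unit balls of $\ell^p$ and $\ell^q$. H\"older's inequality for sequences yields
\begin{equation}
\label{diag}
\sum_n|(Wu_n,v_n)|^r\le1.
\end{equation}

It follows that $W$ is compact. Indeed, let $W=V|W|$ be the polar decomposition and let $\varepsilon>0$. If $\{u_n\}$ is an orthonormal system in the spectral subspace of $|W|$ for $[\varepsilon,\infty)$, then the vectors $v_n=Vu_n$ are orthonormal and $(Wu_n,v_n)\ge\varepsilon$, so this subspace has finite dimension. Now take for $u_n$ and $v_n$ the Schmidt vectors of $W$. Then \eqref{diag} says that $\|W\|_{\bS_r}\le1$. $\bl$

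\medskip

\noindent{\bf Proof of Lemma \ref{lem}.} The case $p=\infty$ is immediate. For $p<\infty$, the Schmidt expansion $T=\sum_ks_k(\cdot,f_k)g_k$ gives
$$
a_n^2=\sum_kw_{nk}s_k^2,\qquad\text{where}\quad w_{nk}\df\sum_j|(C_ju_n,f_k)|^2.
$$
By Bessel's inequality,
$$
\sum_kw_{nk}\le\sum_j\|C_ju_n\|^2\le1\qquad\text{and}\qquad
\sum_nw_{nk}\le\sum_j\|C_j^*f_k\|^2\le1.
$$
Since $t\mapsto t^{p/2}$ is convex and vanishes at $0$, the first bound implies that $a_n^p\le\sum_kw_{nk}s_k^p$. Summing over $n$ and using the second bound, we obtain $\sum_na_n^p\le\sum_ks_k^p$. $\bl$

\section{\bf The converse: one example for all cases}
\label{conv}

Theorem \ref{main} gains nothing from smaller classes for the inner operators, or from exponents below $2$ for the outer ones. This is Theorem 4.1 of \cite{AP1}. We prove it by exhibiting a prescribed operator as a multiple operator integral.

\begin{thm}
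\label{sharp}
Let $m\ge3$ and $p_1,\dots,p_{m-1}\in(0,\infty]$. Put
$$
p\df\max\{p_1,2\},\qquad q\df\max\{p_{m-1},2\},\qquad 1/r\df1/p+1/q.
$$
Let $\{u_j\}_{j\ge0}$ and $\{v_j\}_{j\ge0}$ be orthonormal sequences, and let $\{s_j\}_{j\ge0}\in\ell^r$, $s_j\ge0$. Then $\sum_js_j(\cdot,u_j)v_j$ is an integral of the form \eqref{moi}, for suitable spectral measures, with $\|\Psi\|_{\rm h}\le1$ and $T_i\in\bS_{p_i}$ for every $i$.

Consequently, an operator ideal that contains all such integrals contains $\bS_r$.
\end{thm}

\Pf Write $s_j=c_jd_j$ with nonnegative sequences $\{c_j\}\in\ell^p$ and $\{d_j\}\in\ell^q$. Identify $\h$ with $L^2(\mathbb T)$, let $e_k\df z^k$, and let $U$ be multiplication by $z$. Put $\mu=1$ if $p_1\ge2$ and $\mu=0$ otherwise, and define $\nu$ in the same way from $p_{m-1}$. Set
$$
T_1\df\sum_{j\ge0}c_j(\cdot,e_{\mu j})v_j,\qquad
T_{m-1}\df\sum_{j\ge0}d_j(\cdot,u_j)e_{\nu j},
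$$
and $T_i\df(\cdot,e_0)e_0$ for $1<i<m-1$. If $\mu=1$, then $T_1\in\bS_p=\bS_{p_1}$. If $\mu=0$, then $\{c_j\}\in\ell^2$ and $T_1$ is bounded of rank at most one. The same applies to $T_{m-1}$, so $T_i\in\bS_{p_i}$ for every $i$.

Let $E_2=\dots=E_{m-1}$ be the spectral measure of $U$. Let $E_1$ and $E_m$ be the spectral measures on $\{0,1,2,\dots,\infty\}$ whose values at a finite point $j$ are $P_j\df(\cdot,v_j)v_j$ and $Q_j\df(\cdot,u_j)u_j$, the complementary projections being placed at $\infty$. With $\chi_j$ the indicator function of $\{j\}$, put
$$
\Psi(x_1,\dots,x_m)\df\sum_{j\ge0}\chi_j(x_1)\,x_2^{\mu j}\,x_{m-1}^{-\nu j}\,\chi_j(x_m).
$$
This is a representation \eqref{rep} with $\alpha_j=\gamma_j=\chi_j$ and diagonal unitary matrices $\beta_i$, so $\|\Psi\|_{\rm h}\le1$. The integral \eqref{moi} equals
$$
\sum_{j\ge0}P_jT_1\big(U^{\mu j}\,T_2\cdots T_{m-2}\,U^{-\nu j}\big)T_{m-1}Q_j,
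$$
where for $m=3$ the variables $x_2$ and $x_{m-1}$ coincide and the product $T_2\cdots T_{m-2}$ is empty. The operator in parentheses takes $e_{\nu j}$ to $e_{\mu j}$, while
$$
T_{m-1}Q_j=d_j(\cdot,u_j)e_{\nu j}\qquad\text{and}\qquad P_jT_1=c_j(\cdot,e_{\mu j})v_j.
$$
Hence the $j$th term is $s_j(\cdot,u_j)v_j$, as required.

For $r<\infty$, the Schmidt expansion shows that we have obtained every operator in $\bS_r$. For $r=\infty$ we have obtained $I$, and an ideal containing $I$ contains all bounded operators. $\bl$

\medskip

Since $\bS_{p_1}\subset\bS_p$ and $\bS_{p_{m-1}}\subset\bS_q$, the two theorems show that for $r<\infty$ the integrals with $T_i\in\bS_{p_i}$ fill out exactly the class $\bS_r$.

\section{\bf Haagerup-like tensor products}
\label{like}

For completeness we deduce the estimates of \cite[\S\,5]{AP1}, by the duality argument used there. The tensor products in question come from \cite{ANP} for $m=3$ and from \cite{AP1} for larger $m$.

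A function $\Psi$ is in the Haagerup-like tensor product {\it of the first kind} if it is in the Haagerup tensor product when its variables are listed in the order $x_2,\dots,x_m,x_1$. For {\it the second kind} the order is $x_m,x_1,\dots,x_{m-1}$. In either case $\|\Psi\|$ denotes the Haagerup norm of the reordered function. The integral $W$ is defined by requiring that $\trace(WQ)$ be equal, respectively, to
\begin{gather*}
\trace\Big(T_1\int\cdots\int\Psi\,dE_2T_2\cdots T_{m-1}\,dE_m\,Q\,dE_1\Big),\\
\trace\Big(T_{m-1}\int\cdots\int\Psi\,dE_m\,Q\,dE_1T_1\cdots T_{m-2}\,dE_{m-1}\Big)
\end{gather*}
for all $Q$ of finite rank.

\begin{thm}
Let $q\ge2$ and $1/r=1/p+1/q\in[1/2,1]$. Put $(k,l)=(1,2)$ if $\Psi$ is of the first kind, and $(k,l)=(m-1,m-2)$ if it is of the second kind. If $T_k\in\bS_p$, $T_l\in\bS_q$ and the other $T_i$ are bounded, then $W\in\bS_r$ and
$$
\|W\|_{\bS_r}\le\|\Psi\|\,\|T_k\|_{\bS_p}\|T_l\|_{\bS_q}\prod_{i\ne k,l}\|T_i\|.
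$$
\end{thm}

\Pf The conjugate exponents satisfy $r'\ge2$ and $1/q+1/r'=1/p'$. The outer operators of the integral under the trace are $T_l$ and $Q$. By Theorem \ref{main}, its norm in $\bS_{p'}$ is at most $\|\Psi\|\,\|T_l\|_{\bS_q}\|Q\|_{\bS_{r'}}\prod_{i\ne k,l}\|T_i\|$. Pairing it with $T_k\in\bS_p$ bounds the trace. It remains to recall that $\bS_r$ is the dual of the finite rank operators equipped with the norm of $\bS_{r'}$. $\bl$

\medskip

For the second kind with $m=4$, the indices in \cite[Theorem 5.3]{AP1} appear to be misprinted; the statement above is the one that duality gives.

\end{document}
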